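# On the Periodicity and the Rational Eigenangles of Quantum Sawtooth Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lakshminarayan and Balazs found numerically that the quantum sawtooth map with non-integer parameter $K$ is not periodic and has irrational eigenangles. We prove the first statement in full: in every even dimension $N\ge4$, the propagator is periodic exactly when $K$ is an integer. We prove the second for all algebraic irrational $K$ and, when $N\equiv2\pmod 4$, for all rational $K$ with even denominator. It fails on a countable dense set of $K$. However, at most two of the $N$ eigenangles are rational unless $K$ is a fraction with denominator at most $N/2$.

## 1 Introduction

In this note we study the arithmetic of the quantum sawtooth spectrum. The propagator, constructed by Lakshminarayan and Balazs [1], is a unitary matrix $U$ of even size $N$ that depends on a real parameter $K$. For integer $K$ it is a quantum cat map of Hannay and Berry [2]. It is then *periodic*, meaning that some power is a multiple of the identity, and its spectrum is highly degenerate [3]. This periodicity entered the arguments of Ford, Mantica and Ristow [4] against the correspondence principle.

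The answer given in [1] was that integer $K$ is exceptional. On numerical evidence, the other hyperbolic sawtooth maps were reported to be non-periodic, to have only irrational eigenangles, and to show level repulsion. As in [1], we call an eigenangle *rational* when the eigenvalue is a root of unity.

Later work on the model includes the Egorov estimates and equidistribution theorem of De Bièvre and Degli Esposti [5], and studies of the trace formula [6]. We know of no proof of the first two observations. The closest general results are those of Anand, Valluri, Davis and Ghose [7] and of Anand, Valluri and Ghose [8]. They give a finite test for the periodicity of a given unitary matrix over a number field. Here such a test decides one pair $(N,K)$ at a time, with $K$ rational, and it does not count the rational eigenangles of a non-periodic matrix.

*We prove that, for every even $N\ge4$ and every real $K$, the propagator is periodic if and only if $K$ is an integer. We also prove that at most two eigenangles are rational unless $K$ is a fraction with denominator at most $N/2$, and that none is rational if $K$ is an algebraic irrational, or if $K$ has even denominator and $N\equiv2\pmod4$.*

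The method is to show that eigenvalues have non-archimedean absolute value different from one. Several of its ingredients come from elsewhere. Non-integral coefficients of the characteristic polynomial are a known obstruction to periodicity in quantum walks [9,10]. Comparing the valuations of eigenvalues with the elementary divisors of a matrix is the familiar comparison of Newton and Hodge polygons [11]. Moving a phase off the unit circle, as in Lemma 2, has been used for the resonant kicked rotor [12] and for quantum graphs [13]. The link with incomplete Gauss sums was suggested in [1].

## 2 The Classical Map

On the torus $[-1/2,1/2)^2$ the sawtooth map [14] is
$$p'=p+K\,\mathrm{Saw}(q),\qquad q'=q+p'\pmod 1,$$
where $\mathrm{Saw}(q)$ is the representative of $q$ in $[-1/2,1/2)$. Its linear part has trace $K+2$, so it is hyperbolic for $K>0$ and for $K<-4$. It is continuous precisely for integer $K$. Our results hold in both the stable and the unstable regimes.

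## 3 The Quantum Sawtooth

### 3.1 The Propagator

Throughout, $N=2h\ge4$ and $e(x)=e^{2\pi ix}$. The propagator of [1] is
$$U_{nn'}=\frac{e^{-i\pi/4}}{\sqrt N}\,e^{i\pi Kn'^2/N}\,e^{i\pi(n-n')^2/N},\qquad -h\le n,n'<h. \tag{1}$$
Conjugating by $\mathrm{diag}(e(n^2/2N))$ turns $U$ into $e^{-i\pi/4}V$, where
$$V=FW,\qquad F_{nn'}=\frac{e(-nn'/N)}{\sqrt N},\qquad W=\mathrm{diag}(z^{n^2}),\qquad z=e\Big(\frac{K+2}{2N}\Big). \tag{2}$$
We may therefore work with $V$.

All these matrices commute with the parity $P:n\mapsto-n \bmod N$. The even and odd sectors have dimensions $h+1$ and $h-1$. Since $F^4=1$, the determinants of $V$ on the two sectors are fixed roots of unity times $z^{\sigma_+}$ and $z^{\sigma_-}$, where
$$\sigma_+=\sum_{n=0}^{h}n^2,\qquad \sigma_-=\sum_{n=1}^{h-1}n^2. \tag{3}$$

### 3.2 Exact Results

Eigenangles are counted with multiplicity.

**Theorem 1.** *$U$ is periodic if and only if $K$ is an integer.*

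**Theorem 2.** *Let $K$ be irrational.*

*(a) Each parity sector has at most one rational eigenangle.*

*(b) If $e^{i\pi K}$ is transcendental or is an algebraic integer, no eigenangle is rational. In particular, this holds for every algebraic irrational $K$.*

*(c) If $e^{i\pi K}$ is not an algebraic integer, no two eigenvalues in the same sector have a root of unity as their ratio.*

**Theorem 3.** *Let $K=a/b$ in lowest terms, with $b>0$, and let $R$ be the number of rational eigenangles.*

*(a) If $b>N/2$, then $R\le2$.*

*(b) If $N\equiv2\pmod4$, and $b$ is even or $b>N/2$, then $R=0$.*

*(c) If the odd part $c$ of $b$ is prime to $N$, then $R<N/c+2$.*

The unrestricted statement that all eigenangles are irrational is false.

**Theorem 4.** *For each $N$ and each sector, the values of $K$ giving a rational eigenangle in that sector form a countable dense set. If $N\equiv2\pmod4$, all but finitely many of those in any bounded interval are transcendental.*

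Thus Theorem 2(a) is sharp. Theorem 3(b) also cannot extend to all even $N$. For $N=4$ the odd sector is one-dimensional, so by (3) it has a rational eigenangle for every rational $K$.

We prove Theorems 2 and 3 first, then Theorems 4 and 1.

### 3.3 Absolute Values and the Fourier Matrix

We use standard facts about valuations and cyclotomic fields [15]. Let $|\cdot|_v$ denote a non-archimedean absolute value on $\mathbb C$; any such absolute value on a subfield extends to $\mathbb C$. Call $x$ *integral* if $|x|_v\le1$, and a *unit* if $|x|_v=1$. When no modulus is shown, $x\equiv y$ means $|x-y|_v<1$. Algebraic integers are integral, and roots of unity are units. For a matrix, $\|X\|_v$ is the largest absolute value of an entry.

We call $v$ $p$-adic if $|p|_v<1$ for the prime $p$. In that case, a root of unity $\omega\ne1$ satisfies
$$|1-\omega|_v=\begin{cases}|p|_v^{1/(p^{j}-p^{j-1})}&\text{if $\omega$ has order }p^j,\\ 1&\text{if its order is not a power of }p.\end{cases} \tag{4}$$
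In particular, for $p=2$ and any root of unity $\omega$,
$$|1+\omega|_v<1\iff\omega\text{ has 2-power order},\qquad |1+\omega|_v\le|2|_v^{1/2}\iff\omega^4=1. \tag{5}$$

Let $\chi_r(X)$ be the sum of the principal $r\times r$ minors of $X$. We need two consequences of the Newton polygon theorem.

- If exactly $k$ eigenvalues of $X$ have $|\lambda|_v>1$, then $|\chi_k(X)|_v\ge|\chi_j(X)|_v$ for all $j$.
- A polynomial with integral coefficients whose reduction is nonzero of degree $m$ has exactly $m$ integral roots.

For a primitive $N$-th root of unity $\zeta$, let $L_{tj}={t\brack j}_\zeta$, $0\le t,j<N$, be the matrix of Gaussian binomial coefficients. It is lower triangular with ones on the diagonal, and its entries are algebraic integers. Put
$$S=\mathrm{diag}(s_j),\qquad s_j=N^{-1/2}\prod_{0\le i<j}(\zeta^j-\zeta^i).$$

**Lemma 1.** *We have $(N^{-1/2}\zeta^{tt'})_{t,t'}=LSL^T$ and $|s_0|_v\ge|s_1|_v\ge\cdots$. Among the $r\times r$ minors of $F$, every principal minor on $r$ consecutive indices is nonzero and has the largest absolute value.*

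*If $v$ is 2-adic and $\rho=|2|_v^{-1/2}>1$, then also*
$$|s_{h-1}|_v=\rho,\qquad |s_h|_v=\rho^{-1},\qquad |L_{t+h,j}-L_{tj}|_v\le\rho^{-1}\quad(0\le t,j<h). \tag{6}$$

*Proof.* Set $x=\zeta^{t'}$ in the classical identity [16]
$$x^t=\sum_j{t\brack j}_\zeta\prod_{i<j}(x-\zeta^i).$$
The product becomes $\sqrt N s_jL_{t'j}$, which gives the factorization. Also
$$|s_j|_v=|N|_v^{-1/2}\prod_{i=1}^j|1-\zeta^i|_v,$$
which is non-increasing in $j$.

By the Cauchy–Binet formula, every $r\times r$ minor has absolute value at most $|s_0\cdots s_{r-1}|_v$. The leading minor equals $s_0\cdots s_{r-1}$. Translating its indices only multiplies rows and columns by roots of unity.

For (6), pair $i$ with $N-i$ in $\prod_{i=1}^{N-1}(1-\zeta^i)=N$. Since $1-\zeta^h=2$, we get $|s_{h-1}|_v^2=|2|_v^{-1}$ and $|s_h|_v=|2|_v|s_{h-1}|_v$.

For $0<i<h$ we have
$$(1-\zeta^i){h\brack i}_\zeta=2{h-1\brack i-1}_\zeta,$$
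and $|1-\zeta^i|_v\ge\rho^{-1}$ by (4). Hence $\big|{h\brack i}_\zeta\big|_v\le\rho^{-1}$. The last bound in (6) now follows from the Gaussian Vandermonde identity
$${t+h\brack j}_\zeta=\sum_{i=0}^j{t\brack j-i}_\zeta{h\brack i}_\zeta\,\zeta^{i(t-j+i)}.\qquad\square$$

### 3.4 Irrational $K$

The next lemma uses the ordinary modulus.

**Lemma 2.** *Let $F'$ be a Galois conjugate of $F$, and let $y\in\mathbb C^*$ with $|y|\ne1$. Then $F'\,\mathrm{diag}(y^{n^2})$ has no eigenvalue of modulus one.*

*Proof.* The entries of $F'$ are $\pm N^{-1/2}e(unn'/N)$, with a common sign and $u$ prime to $N$. So $F'$ is unitary. An eigenvector $\psi$ with eigenvalue of modulus one would satisfy
$$\sum_n(|y|^{2n^2}-1)|\psi_n|^2=0.$$
It would therefore be supported at $n=0$. But $F'$ maps such a vector to one with no zero entry. $\square$

*Proof of Theorem 2(b).* Note that $z^N=e^{i\pi K}$. Suppose that $\det(\lambda-FW)=0$ for a root of unity $\lambda$. This determinant is a polynomial in $z$ with algebraic coefficients. By Lemma 2 it is not the zero polynomial, so $z$ is algebraic.

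If $z$ is an algebraic integer, then, since it is not a root of unity, Kronecker's theorem gives a conjugate of $z$ off the unit circle. Applying the corresponding automorphism to the equation contradicts Lemma 2.

Finally, for algebraic irrational $K$, the number $e^{i\pi K}=(-1)^K$ is transcendental by the Gelfond–Schneider theorem [17]. $\square$

*Proof of Theorem 2(c).* There is a $v$ with $|z|_v<1$. For transcendental $z$, extend the $z$-adic absolute value of $\mathbb Q(z)$. For algebraic $z$, the number $1/z=\bar z$ is not an algebraic integer, so $|1/z|_v>1$ for some $v$.

Replace $V$ by the similar matrix $V'=W^{1/2}FW^{1/2}$, where $W^{1/2}=\mathrm{diag}((\sqrt z)^{n^2})$ commutes with $P$. Choose a basis of eigenvectors $\psi_j$ of definite parity, ordered so that $|\lambda_1|_v\ge\dots\ge|\lambda_N|_v$.

Let $r=2m+1<N$. The exterior power $\Lambda^rV'$ has entries
$$\det F[I,J]\,(\sqrt z)^{\sigma(I)+\sigma(J)},\qquad \sigma(I)=\sum_{n\in I}n^2,$$
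where $I$ and $J$ are sets of $r$ indices. The unique minimizer of $\sigma$ is $I_0=\{-m,\dots,m\}$. By Lemma 1, the $(I_0,I_0)$ entry is strictly larger in absolute value than all the others.

After division by this entry, $\Lambda^rV'$ reduces to the projection onto the $I_0$ coordinate. It therefore has a single eigenvalue of largest absolute value, counted with multiplicity, and the corresponding eigenvector has nonzero $I_0$ coordinate. Consequently $|\lambda_r|_v>|\lambda_{r+1}|_v$, and that eigenvector is $\psi_1\wedge\dots\wedge\psi_r$.

Parity multiplies the $I_0$ coordinate by $(-1)^m$. Hence the number of odd vectors among $\psi_1,\dots,\psi_{2m+1}$ is congruent to $m$ modulo 2.

Letting $m$ vary, we see that equal absolute values can occur only within a pair $\lambda_{2m},\lambda_{2m+1}$, and that the two members of such a pair have opposite parity. So the absolute values within each sector are distinct, which proves (c). $\square$

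Part (a) follows from (b) when $e^{i\pi K}$ is an algebraic integer, and from (c) otherwise.

### 3.5 Rational $K$

*Proof of Theorem 3.* We shall find an integer $r$ such that, for every 2-adic $v$, at least $r$ eigenvalues satisfy $|\lambda|_v>1$. The map $x\mapsto|\bar x|_v$ is also a 2-adic absolute value, and $\bar\lambda=1/\lambda$. So at least $r$ other eigenvalues satisfy $|\lambda|_v<1$, and
$$R\le N-2r. \tag{7}$$

Label the positions by $n\equiv n_0+ut\pmod N$, $0\le t<N$. Here $n_0$ and $u$ will be chosen below, with $u$ prime to $N$. Put $\zeta=e(-u^2/N)$ and $\gamma=e(-n_0u/N)$. Then
$$F_{nn'}=e(-n_0^2/N)\,\gamma^{t+t'}N^{-1/2}\zeta^{tt'}.$$
By Lemma 1, $V$ is similar to a root of unity times $ST$, where
$$T=L^T\mathrm{diag}(w_t)L,\qquad w_t=\gamma^{2t}W_{nn}.$$
The matrix $T$ is symmetric and integral. Set $D_t=w_t+w_{t+h}$. By (6),
$$\Big|T_{ij}-\sum_{t<h}L_{ti}D_tL_{tj}\Big|_v\le\rho^{-1}\qquad(i,j<h). \tag{8}$$

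The labels $t$ and $t+h$ correspond, in some order, to positions $n$ and $n+h$ with $-h\le n<0$. Write $m=2n+h$, so that $-h\le m<h$. Since $\gamma^{2h}=1$,
$$|D_t|_v=\big|1+z^{(n+h)^2-n^2}\big|_v=\big|1+e\big((K+2)m/4\big)\big|_v.$$
From (5) we obtain
$$|D_t|_v\le\rho^{-1}\iff b\mid m,\qquad\quad |D_t|_v<1\iff c\mid m. \tag{9}$$

**Parts (a) and (b).** In case (b), $m$ is odd and is never divisible by $b$. In case (a), only $m=0$ can be divisible by $b$. Take $u=1$. If no $m$ is divisible by $b$, put $r=h$. Otherwise put $r=h-1$, and choose $n_0$ so that the exceptional pair has $t=h-1$.

Let $S_1,T_1,L_1$ be the leading $r\times r$ blocks, and let $D=\mathrm{diag}(D_t)_{t<r}$. By (8) and (9), $T_1$ differs from $L_1^TDL_1$ by a matrix of norm at most $\rho^{-1}$. The inverse of $L_1^TDL_1$ has norm less than $\rho$. Hence $T_1$ is invertible and
$$\|T_1^{-1}\|_v<\rho.$$
If $r=h-1$, triangularity of $L$ and (8) also give $|T_{h-1,j}|_v\le\rho^{-1}$ for $j<h$.

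Conjugate $ST$ so as to divide the rows of index $\ge h$ by $\sqrt2$ and multiply the corresponding columns by $\sqrt2$. By (6) and the bounds just obtained, the result has the block form
$$X=\begin{pmatrix}S_1T_1&S_1Y\\ B&C\end{pmatrix},\qquad \|Y\|_v\le\rho^{-1},\qquad \|B\|_v,\ \|C\|_v\le1.$$
Therefore
$$\frac{\det(x-X)}{\det(S_1T_1)}=\det\begin{pmatrix}xT_1^{-1}S_1^{-1}-1&-T_1^{-1}Y\\ -B&x-C\end{pmatrix}.$$

Both $T_1^{-1}S_1^{-1}$ and $T_1^{-1}Y$ have norm less than one. The right side thus has integral coefficients, and it is congruent to $\pm\det(x-C)$, which has degree $N-r$. So exactly $r$ eigenvalues have $|\lambda|_v>1$. Now (7) gives (a) and (b).

**Part (c).** The $n\in[-h,0)$ with $c\mid 2n+h$ form an arithmetic progression with difference $c$ and length $d\le\lceil h/c\rceil$. Put $r=h-d$. Take $u=c$, and choose $n_0$ so that these pairs have the labels $t=r,\dots,h-1$.

By (8), (9) and triangularity, the leading $h\times h$ block of $T$ reduces to zero outside its leading $r\times r$ corner. That corner has unit determinant. Now consider
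$$\chi_r(ST)=\sum_{|I|=r}\Big(\prod_{i\in I}s_i\Big)\det T[I,I].$$

The term $I=\{0,\dots,r-1\}$ has absolute value $|s_0\cdots s_{r-1}|_v$, and every other term is smaller. Indeed, if $I$ contains an index $\ge h$, the product is smaller by (6). If it does not, $\det T[I,I]\equiv0$.

For $j<r$ we therefore have
$$|\chi_j(ST)|_v\le|s_0\cdots s_{j-1}|_v<|\chi_r(ST)|_v,$$
because $|s_i|_v>1$ for $i<h$. So at least $r$ eigenvalues have $|\lambda|_v>1$, and $R\le2d<N/c+2$. $\square$

*Proof of Theorem 4.* For each root of unity $\lambda$, the polynomial $\det(\lambda-FW)$ in $z$ is nonzero by Lemma 2. So the set is countable.

On any interval of $K$, the eigenangles of a sector can be labelled continuously. By (3) they are not all constant, so one of them takes a rational value. This proves density. The last assertion follows from Theorems 2(b) and 3(b). $\square$

### 3.6 Periodicity

*Proof of Theorem 1.* For integer $K$, periodicity is known [2]. Conjugation by $V$ is then an automorphism of the finite group generated by the two phase space translations and the scalar $e(1/2N)$. Some power of $V$ commutes with this irreducible group, and so is a scalar.

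Conversely, suppose that $U$ is periodic.

**Step 1: $K=a/b$ with $b\mid h$.** Suppose that a power of $V$ is a scalar. Comparing its determinants on the two sectors shows that $z$ raised to the power
$$(h-1)\sigma_+-(h+1)\sigma_-=h(h^2-1)/3\ne0$$
is a root of unity. Thus $K=a/b$ is rational, say in lowest terms. Now $\det U$ is a root of unity, so all eigenvalues are roots of unity.

In particular $\operatorname{tr}U$ is an algebraic integer. By (1), the incomplete Gauss sum
$$G=\sum_{n=-h}^{h-1}\eta^{n^2},\qquad \eta=e\Big(\frac a{2Nb}\Big),$$
is divisible by $\sqrt N$ in the ring of algebraic integers. Since
$$G=1+\eta^{h^2}+2\sum_{n=1}^{h-1}\eta^{n^2},$$
the number $1+\eta^{h^2}$ is divisible by $\sqrt2$. By (5), $\eta^{4h^2}=e(hK)=1$. Hence $b\mid h$.

Assume from now on that $b>1$. Take $p=2$ if $b$ is even, and otherwise let $p$ be any prime factor of $b$. Let $p^k$ and $p^\beta$ be the exact powers of $p$ dividing $N$ and $b$. Define a ring $\mathcal O\subset\mathbb Z[\eta]$ and an element $\varpi\in\mathcal O$ by
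$$\mathcal O=\mathbb Z[i],\quad\varpi=(1+i)^k\qquad(p=2),$$
$$\mathcal O=\mathbb Z[e(1/p)],\quad\varpi=(1-e(1/p))^{k(p-1)/2}\qquad(p\text{ odd}).$$
Here $\varpi$ is an associate of $p^{k/2}$. Since $\mathbb Z[\eta]$ is the ring of integers of $\mathbb Q(\eta)$, we have $G\in\varpi\mathbb Z[\eta]$.

**Step 2: removal of the other primes.** Write $\eta=\prod_\ell\eta_\ell$, where $\eta_\ell$ has order a power of the prime $\ell$. Then $\mathbb Z[\eta]=\bigotimes_\ell\mathbb Z[\eta_\ell]$.

Let $\ell\ne p$, and let $\eta_\ell$ have order $\ell^j>1$. Take $\nu$ to be a quadratic non-residue modulo $\ell$, or $\nu=1$ if $\ell=2$. Define $f$ on $\mathbb Z/\ell^j\mathbb Z$ by
$$f(0)=1,\qquad f(\nu\ell^{j-1})=-1,\qquad f=0\text{ elsewhere}.$$
The integer relations among the powers of $\eta_\ell$ are generated by the sums over cosets of $\ell^{j-1}\mathbb Z$, and $f$ sums to zero on each coset. So $\eta_\ell^r\mapsto f(r)$ defines a linear map $\mathbb Z[\eta_\ell]\to\mathbb Z$. Its values on squares are as follows.

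- For odd $\ell$, $f(n^2)$ is $1$ if $\ell^{\lceil j/2\rceil}\mid n$, and $0$ otherwise.
- For $\ell=2$, $f(n^2)$ is $(-1)^{jm}$ if $n=2^{\lfloor j/2\rfloor}m$ with $m$ an integer, and $0$ otherwise.

Let $d$ be the product of these prime powers. It is prime to $p$. It divides $N$, because the order of $\eta$ divides $2Nb$, $b\mid h$, and $\ell=2$ occurs only when $b$ is odd. Applying all the linear maps to $G$ gives
$$\sum_{m\in I}\varepsilon^m\xi^{m^2}\in\varpi\mathbb Z[\xi],\qquad I=\mathbb Z\cap[-h/d,h/d),\qquad\xi=\eta_p^{d^2}. \tag{10}$$
Here $\varepsilon=\pm1$, with $\varepsilon=1$ if $p=2$, and $I$ has $N/d$ elements.

The order of $\xi$ is $p^{k+\beta}$ for odd $p$, and $2^{k+\beta+1}$ for $p=2$. In both cases $\mathbb Z[\xi]$ is free over $\mathcal O$ with basis $1,\xi,\dots,\xi^{Q-1}$, where $Q=p^{k+\beta-1}$ and $\xi^Q\in\mathcal O$. Consequently:

$(*)$ *The part of the sum (10) in which $m^2$ lies in any given class modulo $Q$ is divisible by $\varpi$.*

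**Step 3: $b$ is odd.** Suppose that $p=2$. Then $\beta\le k-1$, so $4^\beta\mid Q$. By $(*)$, the part of (10) with $2^\beta\mid m$ is divisible by $\varpi$.

This part equals $ug$, where $u$ is an odd integer and $g$ is a complete Gauss sum:
$$g=\sum_{x\bmod H}e(a'x^2/2H),\qquad H=2^{k-\beta}\ge2,\quad a'\text{ odd}.$$
Expanding the product gives $g\bar g=H$. Thus $\varpi\bar\varpi=2^k$ would divide $u^22^{k-\beta}$, which is false.

**Step 4: $b=3$ and $9\nmid N$.** Now $p$ is odd. Let $J(y)$ be the number of $m\in I$ with $m\equiv y\pmod Q$. We claim that there is a $y$ prime to $p$ with $p\nmid J(y)$.

If $\beta=1$, every $J(y)$ equals $N/(dp^k)$, which is prime to $p$. If $\beta>1$, the remainder of $N/d$ modulo $Q$ is a nonzero multiple of $p^k$. So $J$ takes two consecutive values, each on at least $p^k$ consecutive classes. One of these values is prime to $p$, and the claim follows.

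Fix such a $y$, and write $J=J(y)$. The congruence $m^2\equiv y^2\pmod Q$ means $m\equiv\pm y\pmod Q$. The two classes contribute equally to (10), because the elements of $I$ prime to $p$ are symmetric about zero.

Write the members of the first class as $m_0+Qj$. Since $\xi^{Q^2}=1$, the total contribution is twice a root of unity times
$$\sum_{j=0}^{J-1}(\varepsilon\omega)^j=\frac{1-(\varepsilon\omega)^J}{1-\varepsilon\omega},$$
where $\omega=\xi^{2m_0Q}$ has order $p$.

For $p$-adic $v$, (4) shows that this has absolute value at least $|p|_v^{1/(p-1)}$. By $(*)$ it has absolute value at most $|p|_v^{k/2}$. Hence $k/2\le1/(p-1)$, so $p=3$ and $k=1$. As $p$ was any prime factor of $b$, and $b\mid N$, we conclude that $b=3$.

**Step 5: the remaining case.** Write $N=2^\kappa M$ with $M$ odd, so that $3\mid M$ and $9\nmid M$. Let $v$ be 2-adic. Roots of unity of 2-power order are congruent to $1$. Therefore
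$$\sqrt NF\equiv A^T\Phi A,\qquad \Phi_{yy'}=e(\alpha yy'/M),$$
where $\alpha$ is prime to $M$, and $A$ is the $M\times N$ matrix that sums over classes modulo $M$. It follows that
$$\chi_r(\sqrt NV)\equiv\chi_r(\Phi\Delta),\qquad \Delta=AWA^T=\mathrm{diag}(\Delta_y),\qquad \Delta_y=\sum_{n\equiv y\ (\mathrm{mod}\ M)}z^{n^2}.$$

Each $\Delta_y$ has $2^\kappa$ terms. The ratio of consecutive terms is
$$e\Big(\frac{(a+6)(2n+M)}{3\cdot2^{\kappa+1}}\Big)\equiv e(\alpha' y/3),$$
with $\alpha'$ a fixed integer prime to 3. Summing the geometric series shows that $\Delta_y\equiv0$ when $3\mid y$, and that $\Delta_y$ is a unit otherwise.

Take $r=2M/3$ and $I_1=\{y\bmod M:3\nmid y\}$. Then
$$\chi_r(\Phi\Delta)\equiv\det\Phi[I_1,I_1]\prod_{y\in I_1}\Delta_y.$$
By the Chinese remainder theorem, $\Phi[I_1,I_1]$ is the tensor product of two matrices. One is $\begin{pmatrix}\omega&\omega^2\\ \omega^2&\omega\end{pmatrix}$, with $\omega$ of order 3. The other is a Vandermonde matrix in the $(M/3)$-th roots of unity. By (4), both have unit determinant.

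Thus $|\chi_r(V)|_v=|N|_v^{-r/2}>1$. This is impossible when all eigenvalues are roots of unity. Hence $b=1$. $\square$

## 4 Conclusions

In every even dimension $N\ge4$, the cat maps are the only periodic members of the sawtooth family. The irrationality of the eigenangles needs a qualification, since it fails on a countable dense set of parameters. Outside the fractions with denominator at most $N/2$, the failure involves at most two levels.

Every non-integer parameter used in the figures of [1] has even denominator. Theorem 3(b) shows that, at these parameters, all eigenangles are irrational in every dimension $N\equiv2\pmod4$. The particular dimensions used there, 48 and 300, are multiples of four and are not covered by that part of the theorem.

Rational eigenangles were also reported in [1] for stable maps with a rational rotation angle. The non-integer parameters of this kind are algebraic irrationals, so Theorem 2(b) shows that those eigenangles are only approximately rational.

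We have not proved level repulsion. Theorem 2(c) gives only the absence of exact degeneracies within each sector, for all $K$ outside a countable set. The exact number of rational eigenangles also remains open for rational $K$ outside the range of Theorem 3(b).
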